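\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Quest}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Iu}{I_{\mathsf{uf}}}
\newcommand{\tB}{\widetilde B}
\newcommand{\cU}{\mathcal U}
\newcommand{\hU}{\widehat{\mathcal U}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\hLP}{\widehat{\mathcal{LP}}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
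\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title{Bases for upper cluster algebras beyond full rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin classified the bases parametrized by tropical points for injective-reachable upper cluster algebras of full rank. We extend his theorem, over the integers, to exchange matrices of arbitrary corank. The only condition we retain concerns columns that are proportional but cannot be interchanged. It is automatic for quivers in which no odd prime divides a nonzero column, and for all skew-symmetrizable matrices of corank at most two.

For these seeds the upper cluster algebra is a specialization of the one with principal coefficients. Hence it equals the middle cluster algebra and has a theta basis, as well as a generic basis in the skew-symmetric case. This applies to $SL_m$ local systems on closed surfaces with at least two punctures, with no change of coefficients.
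\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: bases and the rank of the exchange matrix}

The duality conjecture of Fock and Goncharov asks for a basis of an upper cluster algebra $\cU$ indexed by tropical points. Suppose that the seed is injective-reachable, that is, it has a green to red sequence, and that its extended exchange matrix $\tB$ has full rank. Then the theta functions form such a basis \cite{GHKK}. Qin \cite[Theorem 1.2.1]{Qin} proved that every family pointed at the tropical points is a basis, and he classified these families. The sets governing his classification have since been computed in affine type \cite{RRS}, and quantum bases have been constructed for all such seeds \cite{FL}.

If $\tB$ does not have full rank, one can add frozen variables, take a basis, and set the new variables equal to $1$. The resulting functions span the \emph{middle cluster algebra} of \cite{GHKK}, a subalgebra of $\cU$. The following problem is raised in \cite[Remark 1.2.6]{Qin}.

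\begin{Quest}\label{q:main}
For an injective-reachable seed, do the specialized functions form a basis of $\cU$?
\end{Quest}

Cheung, Magee, Mandel and Muller proved that they are linearly independent \cite[Theorem 3.10]{CMMM}. To our knowledge, spanning has been established in the following situations.
\begin{enumerate}
\item The columns of $\tB$ satisfy a strict convexity condition in some seed \cite[Theorem 0.3, Proposition 0.14]{GHKK}.
\item The algebra $\cU$ is generated by cluster variables. This is used in \cite{GLS} for surfaces with at least two boundary marked points.
\item The seed comes from $SL_2$ local systems on a punctured surface. Here Li \cite{Li} identifies $\cU\otimes\mathbb C$ with a tagged skein algebra.
\end{enumerate}
The recent basis theorem of Fei for arbitrary coefficients \cite[Theorem D]{Fei} concerns the middle cluster algebra. It takes equality with $\cU$ as a further hypothesis.

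\subsection{Main results and comments}

Fix a set of vertices $I=\Iu\sqcup I_{\mathsf f}$ and a seed $t_0$. Let $\Delta^+$ be the set of seeds obtained from $t_0$ by mutations. The matrix $\tB(t)=(b_{ik})$ has columns $b_k\in\Z^I$, $k\in\Iu$. We fix positive integers $d_k$ with $b_{ik}d_k=-b_{ki}d_i$ for $i,k\in\Iu$. Put
\[
\LP(t)=\Z[x_i(t)^{\pm1}]_{i\in I},\qquad \cU=\bigcap_{t\in\Delta^+}\LP(t).
\]
The vectors $\kappa\in\R^{\Iu}$ with $\sum_k d_k\kappa_kb_k=0$ define gradings of $\cU$. They form a vector space $K$ independent of the seed (Section \ref{sec:weights}). Its dimension is the \emph{corank} of $t_0$.

\begin{Def}
Distinct vertices $i,j\in\Iu$ are \emph{twins} in a seed $t$ if $b_j=cb_i\ne0$, where $c$ is a quotient of two odd integers. Their \emph{root} is $\frac{c}{d_i}e_i-\frac1{d_j}e_j\in K$. The twins are \emph{balanced} if $c=\pm1$ and $d_i=d_j$. The \emph{defect} of $t_0$ is the dimension of the subspace of $K$ spanned by the roots of all unbalanced twins in all seeds.
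\end{Def}

We shall assume that the defect is at most $2$. Each of the following conditions implies this and can be checked in a single seed.
\begin{itemize}
\item[(a)] The corank is at most $2$.
\item[(b)] The principal part of $\tB$ is skew-symmetric (all $d_k=1$), and no odd prime divides all entries of a nonzero column of $\tB$.
\end{itemize}
Indeed, mutation preserves the greatest common divisor of each column, so the defect is $0$ in case (b). Condition (b) puts no bound on the corank. It holds for every quiver in which each unfrozen vertex meets a single or a double arrow.

\subsubsection*{All bases}

A \emph{framing} of $t_0$ is obtained by appending a finite set $J$ of frozen rows to $\tB(t_0)$ so that the columns become linearly independent. Principal coefficients are an example. We denote the new variables by $z_j$ and mark framed objects with a hat. Setting $z_j=1$ gives a homomorphism $\pi:\hU\to\cU$. Forgetting the coordinates in $J$ gives a surjection $\hM\to\cM$ between the sets of tropical points.

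Fix a framing. We call $s\in\cU$ \emph{pointed at} $g\in\cM$ if $s=\pi(\widehat s)$ for some $\widehat s\in\hU$ pointed at a lift $\widehat g$ of $g$. We write $\cM_{\prec g}$ for the image in $\cM$ of Qin's deformation factor $\hM_{\prec\widehat g}$. The framed notions are recalled in Section \ref{sec:framing}.

\begin{Thm}\label{thm:main}
Let $t_0$ be an injective-reachable seed of defect at most $2$, with any framing. Then $\pi$ induces an isomorphism
\[
\hU/(z_j-1)_{j\in J}\simeq\cU.
\]
Moreover, the following statements hold.

(1) Every family $(s_g)_{g\in\cM}$ with $s_g$ pointed at $g$ is a $\Z$-basis of $\cU$, and it contains all cluster monomials.

(2) Such families exist. Fix one and denote it by $(u_g)$.

(3) The sets $\cM_{\prec g}$ are finite and do not contain $g$. The formula
\[
s_g=u_g+\sum_{h\in\cM_{\prec g}}c_{g,h}u_h
\]
defines a bijection from $\prod_{g\in\cM}\Z^{\cM_{\prec g}}$ to the set of families in (1).
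\end{Thm}

For corank $0$ and the empty framing this is \cite[Theorem 1.2.1]{Qin}, which we use in the proof. The main new assertion is that $\pi$ is surjective.

\subsubsection*{Generic bases and theta bases}

\begin{Cor}\label{cor:bases}
Let $t_0$ be injective-reachable of defect at most $2$.

(1) The theta functions form a $\Z$-basis of $\cU$. Thus the middle and upper cluster algebras agree, and the full Fock--Goncharov conjecture \cite[Definition 0.6]{GHKK} holds for the cluster $\mathcal A$-variety.

(2) If $t_0$ is skew-symmetric, the localized generic cluster characters form a $\Z$-basis of $\cU$.

(3) The ring $\cU$ is finitely generated.
\end{Cor}

\begin{Rem}[Closed surfaces]
Consider the coefficient-free cluster structure for decorated $SL_m$ local systems on a triangulable closed surface with at least two punctures. It is injective-reachable by \cite{GS}. A triangulation without self-folded triangles gives a skew-symmetric matrix with entries in $\{0,\pm1,\pm2\}$. So (b) holds, and our results apply for every $m$. The columns of this matrix sum to zero, so it satisfies neither the full rank condition nor the convexity condition. The case $m=2$ is the one treated over $\mathbb C$ in \cite{Li}.
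\end{Rem}

\begin{Rem}[The hypotheses]
Injective-reachability cannot simply be omitted. The Markov quiver has corank $1$, and $\pi$ is not surjective for it \cite[Section 7.1]{MM}. We do not know whether the bound on the defect is needed. Question \ref{q:main} is not settled here for defect at least $3$; see Section \ref{sec:discussion}.
\end{Rem}

\subsubsection*{Key points in the proofs}

Let $\cR=\hU/(z_j-1)_{j\in J}$. Using the Frobenius splitting of \cite{BMRS}, we show that $\cR\otimes\Q$ is normal and that $\cU/\cR$ is torsion-free. It then suffices to prove that every prime divisor of $\operatorname{Spec}(\cR\otimes\Q)$ meets a cluster torus. Reduction to codimension one is a familiar step; compare \cite{MM,Li}.

By induction, we only have to exclude a divisor on which \emph{all} unfrozen cluster variables vanish. To such a divisor we attach the cone of weights of the functions that do not vanish on it. We prove that this cone avoids the open weight cone of every cluster, and that its facets are defined by roots of twins. Interchanging balanced twins acts on weights as a reflection. These reflections move some cluster into the forbidden cone, which is a contradiction.

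Twins are closely related to the partners of \cite{GELS}. The use of their transpositions is inspired by the Weyl group actions at punctures in \cite{GS,FP}.

\subsection{Contents}

Section \ref{sec:prelim} fixes notation and states the results we import. Section \ref{sec:special} studies $\cR$, and Section \ref{sec:divisors} studies its divisors. Neither section assumes a bound on the defect. Section \ref{sec:main} proves the main results, and Section \ref{sec:discussion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mutations and weights}\label{sec:weights}

We label seeds by the mutation sequences that produce them. The same letter $t$ can therefore be used after frozen rows are added. Vectors indexed by $\Iu$ are extended by zero on frozen vertices, and $e_i$ denotes a unit vector. Put $y_k=x^{b_k}$ and $X_t=\prod_{k\in\Iu}x_k(t)$.

Let $t'=\mu_kt$ and choose a sign $\varepsilon$. Define an involution $E$ of $\Z^I$ by $Ee_k=-e_k+[-\varepsilon b_k]_+$ and $Ee_i=e_i$ for $i\neq k$. For $l\in\Iu\setminus\{k\}$, the mutation rules read
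\begin{equation}\label{eq:mut}
\begin{gathered}
(x')^g=x^{Eg}(1+y_k^\varepsilon)^{g_k},\qquad b_k'=-b_k,\qquad b_l'=E(b_l+[\varepsilon b_{kl}]_+b_k),\\
y_k'=y_k^{-1},\qquad y_l'=y_l\,y_k^{[\varepsilon b_{kl}]_+}(1+y_k^\varepsilon)^{-b_{kl}}.
\end{gathered}
\end{equation}
For $w\in\R^{\Iu}$ put $\Xi_t(w)=\sum_l d_lw_lb_l\in\R^I$. Skew-symmetrizability and \eqref{eq:mut} give
\begin{equation}\label{eq:Xi}
\Xi_t(w)_k=-d_k\,w\cdot b_k,\qquad \Xi_{t'}(E^Tw)=E\,\Xi_t(w).
\end{equation}

Let $K=\ker\Xi_{t_0}$. Give the monomial $x(t_0)^g$ the \emph{weight} $(\kappa\mapsto\kappa\cdot g)\in K^*$. For homogeneous $f$ we write $\kappa(f)=\langle\kappa,\wt f\rangle$. By \eqref{eq:mut}, \eqref{eq:Xi} and induction, all cluster variables are homogeneous and all $y_k(t)$ have weight zero. Moreover, $\kappa\mapsto(\kappa(x_k(t)))_k$ identifies $K$ with $\ker\Xi_t$ for every $t$. Thus $\cU$ is graded, and
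\[
C_t=\sum_{k\in\Iu}\R_{>0}\wt x_k(t)
\]
is a nonempty open convex cone in $K^*$.

\subsection{Injective-reachability}

\emph{From now on $t_0$ is injective-reachable.} This condition depends only on the principal part of $\tB$ and is invariant under mutation \cite[Section 2.3]{Qin}. It provides, for every $t$, a seed $t[1]$ whose suitably numbered unfrozen variables are
\begin{equation}\label{eq:shift}
x_k[1]=x_k^{-1}\cdot(\text{frozen Laurent monomial})\cdot F_k(y).
\end{equation}
The polynomials $F_k$ have constant term $1$ and nonnegative coefficients \cite{GHKK}. In particular $C_{t[1]}=-C_t$. There is also a seed $t[-1]$ with $t[-1][1]=t$, up to relabelling.

\begin{Lem}\label{lem:freeze}
Freezing a vertex in any seed preserves injective-reachability. It increases neither the corank nor the defect.
\end{Lem}

\begin{proof}
For quivers, the first claim is due to Muller \cite{Mul}. In general we use the enough $g$-pairs property \cite{CL}. For $I'\subset\Iu$, it says that the projection to $\R^{I'}$ of a $g$-vector cone relative to $t$ lies in a $g$-vector cone of the submatrix indexed by $I'$. Applied to $t[1]$, this gives a cone containing the negative orthant. Every $g$-vector cone is unimodular and lies in a closed orthant \cite[Theorem 5.11]{GHKK}. So this cone is the negative orthant, as required.

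After freezing $x_k$, the space $K$ is replaced by $\{\kappa\in K:\kappa(x_k)=0\}$. Every pair of twins of the new pattern is a pair of twins of the old one, with the same root. This proves the second claim.
\end{proof}

Call a family $w(t)\in\Z^{\Iu}$, $t\in\Delta^+$, \emph{tropical} if each mutation $\mu_k$ changes only the $k$-th coordinate, according to
\begin{equation}\label{eq:trop}
w_k+w_k'=\min(w\cdot[b_k]_+,\ w\cdot[-b_k]_+).
\end{equation}
By \eqref{eq:Xi}, this means $w'=E^Tw$ for a sign with $\varepsilon\,\Xi_t(w)_k\le0$.

\begin{Lem}\label{lem:trop}
A tropical family with $w(t)\ge0$ for all $t$ is zero.
\end{Lem}

\begin{proof}
Fix $t$, and let $\nu$ be the monomial valuation with $\nu(x(t)^g)=w(t)\cdot g$. For subtraction-free rational functions we have $\nu(f+f')=\min(\nu(f),\nu(f'))$. Hence $\nu(x_k(t'))=w_k(t')$ for all $t'$. Now \eqref{eq:shift} and positivity give $0\le\nu(x_k[1])\le-w_k(t)$.
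\end{proof}

\begin{Lem}\label{lem:plane}
If $K_0\subset K$ is a subspace of dimension at most $2$, the images of the cones $\overline{C_t}$ cover $K_0^*$.
\end{Lem}

\begin{proof}
These images $D_t$ are convex cones with nonempty interior, and $D_{t[1]}=-D_t$. This settles dimensions $0$ and $1$.

Let $\dim K_0=2$ and suppose that $\chi$ is not covered. Then the line $\R\chi$ meets each $D_t$ only at $0$. Let $\kappa\in K_0$ be an equation of this line. It cannot take both signs on $D_t$, since the line would then meet the interior of $D_t$. So the nonzero numbers $\kappa(x_i(t))$ have a common sign.

Given $k$, some $x_i(t)$ with $i\ne k$ has nonzero weight in $K_0^*$, because the weights span a plane. Then $\kappa(x_i(t))\neq0$. So the common sign is the same for $t$ and $\mu_kt$, and hence for all seeds. But it is opposite for $t$ and $t[1]$.
\end{proof}

\subsection{Framings and pointed bases}\label{sec:framing}

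The set $\cM$ of tropical points is obtained by identifying copies of $\Z^I$, one for each seed, along the maps
\[
g_k'=-g_k,\qquad g_i'=g_i+[b_{ik}]_+[g_k]_+-[-b_{ik}]_+[-g_k]_+\quad(i\ne k).
\]
Fix a framing and define $\hM$ in the same way. The group $\Z^J$ acts freely on $\hM$ by translations, with quotient $\cM$. The framed matrix has full rank in every seed \cite[Lemma 3.2]{BFZ}.

For $g,h\in\hM$, write $h\preceq_tg$ if $h-g\in\sum_k\N\widehat b_k$ in the coordinates of $t$. This is a partial order with finite intervals. Put
\[
\hM_{\prec g}=\{h: h\prec_tg\text{ for all }t\in\Delta^+\}.
\]
An element is \emph{pointed at $g$ in $t$} if it equals $x^gF(\widehat y)$ in that seed, for a polynomial $F$ with constant term $1$. It is \emph{pointed at $g$} if this holds in all seeds.

\begin{Thm}[{\cite[Theorem 1.2.1]{Qin}}]\label{thm:Qin}
There are families $(S_g)_{g\in\hM}$ in $\hU$ with $S_g$ pointed at $g$. Each is a $\Z$-basis containing the cluster monomials. The sets $\hM_{\prec g}$ are finite, and the elements pointed at $g$ are exactly those of $S_g+\sum_{h\in\hM_{\prec g}}\Z S_h$.
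\end{Thm}

We fix such a family with $S_{g+a}=z^aS_g$ for $a\in\Z^J$. It shows that $\hU$ is free over $\Lambda=\Z[z_j^{\pm1}]_{j\in J}$.

We need two more known facts. First, for each $t$ there is a map $\eta:\hM\to\hM$, the codegree, such that
\begin{equation}\label{eq:eta}
\eta(g)\preceq_tg,\qquad h\preceq_{t[-1]}g\iff\eta(g)\preceq_t\eta(h);
\end{equation}
see \cite[Propositions 3.3.11 and 5.1.5]{Qin}. Second, by \cite[Corollary 1.9]{BFZ}, for each $t$ we have
\begin{equation}\label{eq:star}
\hU=\hLP(t)\cap\bigcap_{k\in\Iu}\hLP(\mu_kt).
\end{equation}

\section{The specialized algebra}\label{sec:special}

Put $\cR=\hU/(z_j-1)_{j\in J}$. It is a graded ring, free over $\Z$, and $\cR[X_t^{-1}]=\LP(t)$ for every $t$. The localization maps respect the exchange relations. Together they give the map $\cR\to\cU$ induced by $\pi$.

\subsection{Finite generation and reduction modulo $p$}

Over a field of characteristic zero, the next lemma is contained in \cite{GHKK}.

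\begin{Lem}\label{lem:fg}
The ring $\hU$ is finitely generated.
\end{Lem}

\begin{proof}
Fix $t$. Cover $\R^{I\sqcup J}$ by finitely many rational polyhedral cones on which the change of tropical coordinates from $t$ to $t[-1]$ is linear. Choose finitely many generators $h$ for the monoid of lattice points of each cone. Let $A$ be the subring generated by all the corresponding $S_h$.

Write $\eta(g)=g+\sum n_k\widehat b_k$ and put $n(g)=\sum n_k\in\N$. We prove $S_g\in A$ by induction on $n(g)$. Write $g=\sum h_i$ with generators from a single cone. Then $\prod S_{h_i}$ is pointed at $g$ in both $t$ and $t[-1]$. Comparing maximal degrees in these two seeds, we obtain
\[
\prod S_{h_i}=S_g+\sum c_hS_h,\qquad h\prec_tg,\quad h\prec_{t[-1]}g.
\]
By \eqref{eq:eta}, we have $\eta(g)\preceq_t\eta(h)\preceq_th\prec_tg$. So $n(h)<n(g)$, and the induction hypothesis applies.
\end{proof}

The following proof adapts the argument of \cite[Section 4]{Qin} to positive characteristic.

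\begin{Lem}\label{lem:modp}
For every prime $p$, we have $\hU/p=\bigcap_t(\hLP(t)/p)$ inside the field of rational functions over $\F_p$.
\end{Lem}

\begin{proof}
We work over $\F_p$. The $S_g$ remain pointed, so they are independent. Let $f$ belong to the intersection. Let $T_t\subset\hM$ consist of the points that are $\preceq_t$ some exponent of $f$ in $t$. By triangularity, there is a unique function $\beta_t$ supported on $T_t$ such that $f=\sum\beta_t(g)S_g$ coefficientwise in $t$.

We claim that $\beta_t=\beta_{t'}$ for $t'=\mu_kt$. Let $A$ be the intersection of the two Laurent rings. Comparing coefficients of powers of $x_k$ shows that $A$ has the basis $m_g=x^g(1+\widehat y_k)^{[-g_k]_+}$. Each $m_g$ is pointed at $g$ in both seeds. Choose an integral linear form $\ell$ with $\ell(\widehat b_k)=0$ and $\ell(\widehat b_i)>0$ for $i\ne k$. It grades both Laurent rings compatibly, and each $m_g$ is homogeneous.

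The component of $S_g$ of lowest $\ell$-degree lies in $A$. It therefore equals $m_gG(\widehat y_k)$ for a polynomial $G$ with $G(0)=1$. Since $\widehat y_k'=\widehat y_k^{-1}$, pointedness in $t'$ forces $G=1$.

Write the lowest component of $f$ as $\sum\beta(g)m_g$, subtract $\sum\beta(g)S_g$ from $f$, and repeat. The lowest degree increases at each step. The $\preceq_t$-maximal indices used in a step are exponents of the current remainder. So, inductively, all indices used and all exponents of the remainders lie in $T_t$. Hence $\beta=\beta_t$. The procedure is symmetric in $t$ and $t'$, so the claim follows.

Thus $\beta_t$ is supported on $T_t\cap T_{t[-1]}$. By \eqref{eq:eta}, a point $g$ of this set satisfies $\eta(h)\preceq_tg\preceq_th'$, where $h$ and $h'$ range over finite sets. So the sum $f=\sum\beta_t(g)S_g$ is finite.
\end{proof}

On a Laurent polynomial ring over $\F_p$, define a linear map $\Phi$ by $\Phi(x^g)=x^{g/p}$ if $p\mid g$, and $\Phi(x^g)=0$ otherwise. It satisfies $\Phi(f^pf')=f\Phi(f')$, and this rule extends it to the fraction field.

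\begin{Lem}\label{lem:frob}
The ring $\cR/p$ is reduced. Its image in $\LP(t)/p$ is stable under $\Phi$.
\end{Lem}

\begin{proof}
As observed in \cite{BMRS}, the map $\Phi$ on the framed function field does not depend on the seed. Indeed, it suffices to compare the maps for $t$ and $\mu_kt$ on the monomials $(x')^g$ with $0\le g_i<p$. They clearly agree if $g_k=0$. If $g_k>0$, both vanish, because every term of $(x')^g$ has $x_k$-exponent $-g_k$. So $\Phi$ preserves $\hU/p$ by Lemma \ref{lem:modp}.

Put $\Psi(f)=\Phi(f\prod_j(z_j-1)^{p-1})$. This map preserves the ideal $(z_j-1)_{j\in J}$ of $\hU/p$, so it descends to $\cR/p$. From $(z_j-1)^{p-1}=1+z_j+\dots+z_j^{p-1}$ we get
\[
\Psi(x^gz^a)=\Phi(x^g)\,z^{\lceil a/p\rceil}\qquad(g\in\Z^I,\ a\in\Z^J).
\]
Thus $\Psi(f^p)=f$, which proves reducedness. The formula also shows that $\Psi$ specializes to $\Phi$ on $\LP(t)/p$.
\end{proof}

\subsection{Differential forms}

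Fix a seed and an order on $I$. Let $c=(c_{ij})_{i,j\in I}$ be the skew-symmetric matrix with $c_{ik}=b_{ik}d_k$ for $k\in\Iu$ and with zero frozen block. We use the volume form and the $2$-form of \cite{GSV},
\[
\omega=\bigwedge_{i\in I}\dlog x_i,\qquad
\varpi=\sum_{i<j}c_{ij}\dlog x_i\wedge\dlog x_j,
\]
viewed as rational differential forms on $\operatorname{Spec}\hU$ relative to $\Lambda$.

\begin{Lem}\label{lem:forms}
On the open set where $\hU$ is smooth over $\Lambda$, the form $\varpi$ is regular and $\omega$ generates the forms of top degree.
\end{Lem}

\begin{proof}
A mutation changes $\omega$ only by a sign. The terms of $\varpi$ involving $x_k$ sum to $d_k\dlog\widehat y_k\wedge\dlog x_k$, and $\dlog\widehat y_k\wedge\dlog(1+\widehat y_k)=0$. So, in the variables of $\mu_kt$, the form $\varpi$ has the matrix $EcE^T$. By \eqref{eq:Xi}, this is the matrix attached to $\mu_kt$, except possibly in the frozen block. Frozen variables are units. Hence the assertions hold on every chart $\operatorname{Spec}\hLP(t)$.

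Every height one prime $\fq$ of $\hU$ lies in such a chart. Otherwise, localizing the finite intersection \eqref{eq:star} at $\fq$ would show that $\hU_\fq$ is a field. The smooth locus is regular, and the sheaves of forms are locally free on it. The assertions therefore extend across codimension two.
\end{proof}

\subsection{Injectivity and normality}

The injectivity in the next statement is due to \cite{CMMM}. We give a different proof, which also yields the assertion on torsion.

\begin{Prop}\label{prop:inj}
The map $\cR\to\cU$ is injective, and its cokernel is a torsion-free abelian group.
\end{Prop}

\begin{proof}
Since $\cR$ is free over $\Z$, it suffices to show that $\cR/p\to\prod_t\LP(t)/p$ is injective for each prime $p$. The ring $\cR/p$ is reduced. So we only need to show that each of its minimal primes $\fp$ avoids some $X_t$.

Embed $\Lambda$ in the $p$-adic integers $\Z_p$ by sending the $z_j$ to algebraically independent elements of $1+p^2\Z_p$. The ring $A=\hU\otimes_\Lambda\Z_p$ is free over $\Z_p$, and $\Q_p$ is flat over $\Lambda$. So $A$ is a subring of $\Q_p[x_i^{\pm1}]_{i\in I}$. It is Noetherian and $A/p=\cR/p$. Hence $A_\fp$ is a discrete valuation ring with uniformizer $p$.

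In a given seed, write $x_i=p^{w_i}u_i$ with units $u_i$ and $w_i\ge0$. The $\Lambda$-algebra $\hU$ is smooth at $\fp$, because it is flat and its fibre $\cR/p$ is generically smooth. By Lemma \ref{lem:forms}, $\omega=\bigwedge\dlog u_i$ generates the top forms of $A_\fp$ over $\Z_p$. So the differentials of the residues $\bar u_i$ are independent, and the $\bar u_i$ are algebraically independent over $\F_p$.

Consequently, if $b_k\ne0$, the leading parts of the two terms in the exchange relation cannot cancel, and \eqref{eq:trop} holds. A vertex with $b_k=0$ keeps this property in all seeds and does not enter the other exchange relations. Replacing $w_k$ by $0$ at these vertices gives a nonnegative tropical family. By Lemma \ref{lem:trop}, $w_k=0$ whenever $b_k\neq0$.

If $b_k=0$, then $x_kx_k'\equiv2\pmod{p^2}$, so $w_k+w_k'\le1$. Mutating at those $k$ with $w_k=1$ gives a seed with $w=0$.
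\end{proof}

We now regard $\cR$ as a subring of $\cU$ and put $R=\cR\otimes\Q$.

\begin{Lem}\label{lem:intrinsic}
(1) The subring $\cR\subset\cU$ does not depend on the framing.

(2) The corresponding ring for the seed obtained from $t$ by freezing $k$ is $\cR[x_k(t)^{-1}]$.
\end{Lem}

\begin{proof}
(1) Given two framings, append both sets of rows to get a third. A pointed basis for the third framing, compatible with multiplication by the added variables, specializes to a pointed family for each of the first two. These families are bases by Theorem \ref{thm:Qin}. So all three images in $\cU$ agree.

(2) Let $f$ belong to the framed upper cluster algebra with $k$ frozen. For large $a$, the element $x_k^af$ is polynomial in $x_k$ in the seed $t$. It is therefore Laurent in $\mu_kt$, and it lies in $\hU$ by \eqref{eq:star}. So freezing replaces $\hU$ by $\hU[x_k^{-1}]$. Now specialize.
\end{proof}

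\begin{Prop}\label{prop:normal}
The domain $R$ is normal.
\end{Prop}

\begin{proof}
Fix $t$ and write $X=X_t$. The normalization $N$ of $\cR$ is a finite $\cR$-module contained in $\LP(t)=\cR[X^{-1}]$. Choose $a$ with $X^aN\subset\cR$. By \eqref{eq:shift}, the Laurent polynomial $G=\prod_kF_k(y)^a$ lies in $X^a\cR$. So $GN\subset\cR$. The constant term $c_0$ of $G$ is a positive integer.

Let $p\nmid c_0$ and $f\in N$. For large $e$, we have in $\LP(t)/p$
\[
c_0f=\Phi^e(G)f=\Phi^e(Gf^{p^e}).
\]
The right side lies in the image of $\cR$ by Lemma \ref{lem:frob}. Thus $N\subset\cR+p\LP(t)$.

By generic freeness, $N/XN$ has no $p$-torsion for almost all $p$. For these primes $X$ is not a zero divisor on $N/pN$, so $N\cap p\LP(t)=pN$. Hence $N=\cR+pN$ for almost all $p$. Generic freeness for the finite $\cR$-module $N/\cR$ now gives $(N/\cR)\otimes\Q=0$.
\end{proof}

\section{Divisors and weight cones}\label{sec:divisors}

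\subsection{Valuations under mutation}

Let $\fp$ be a height one prime of $R$, and let $v$ be its normalized valuation. For each seed define
\[
w=(v(x_k))_{k\in\Iu}\ge0,\qquad \xi=\Xi_t(w),\qquad S=\{k\in\Iu: v(1+y_k)>0\}.
\]

\begin{Lem}\label{lem:line}
For $k\in S$ we have $b_k\ne0$ and $v(1+y_k)=1$. The vectors $\xi$ and $b_k$, $k\in S$, span a space of dimension at most $1$. In particular, $b_{kl}=0$ for $k,l\in S$.
\end{Lem}

\begin{proof}
The ring $O=R_\fp$ is regular of characteristic zero. By flatness, $\hU$ is smooth over $\Lambda$ at this point of the fibre. So $\varpi$ is regular on $O$, and $\omega$ generates its top forms. Let $s$ be a uniformizer and put $L=\Omega^1_{O/\Q}+O\dlog s$. This is a free $O$-module containing $\dlog f$ for all $f\ne0$. The form $\omega$ generates $s\bigwedge^{|I|}L$.

Call $g\in\Z^I\setminus\{0\}$ \emph{special} if $x^g$ is a unit of $O$ whose residue is algebraic over $\Q$. In this case let $P$ be the minimal polynomial of the residue, and put $a_g=v(P(x^g))\ge1$. Since $P'(x^g)$ is a unit,
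\[
\dlog x^g=\frac{P(x^g)}{x^gP'(x^g)}\dlog P(x^g)\in s^{a_g}L.
\]
For any $\Q$-basis of $\Q^I$ consisting of integer vectors $g$, the form $\omega$ is a nonzero rational multiple of $\bigwedge\dlog x^g$. So $\sum a_g\le1$ for every linearly independent set of special vectors. Thus all special vectors are proportional, and each has $a_g=1$.

If $k\in S$, then $y_k$ has residue $-1$, so $b_k$ is nonzero and special. It remains to treat $\xi\ne0$. We have $v(x^\xi)=w\cdot\xi=0$ by skew-symmetry. Substituting $x_i=s^{w_i}u_i$, with units $u_i$, gives
\[
\varpi=\dlog x^\xi\wedge\dlog s+(\text{a regular form}).
\]
As $\varpi$ is regular, the residue of $x^\xi$ has zero differential. It is therefore algebraic over $\Q$, and $\xi$ is special.
\end{proof}

The exchange relation now gives
\begin{equation}\label{eq:exchange}
w_k+w_k'=\min(w\cdot[b_k]_+,\ w\cdot[-b_k]_+)+
\begin{cases}1&k\in S,\\0&k\notin S.\end{cases}
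\end{equation}
Consider the cube $Q=w-[0,1]^S\subset\R^{\Iu}$. If $\xi\ne0$, also put
\[
S^+=\{k\in S:b_k\in\R_{>0}\xi\},\qquad w^*=w-\sum_{k\in S^+}e_k.
\]

\begin{Lem}\label{lem:change}
Let $t'=\mu_kt$, and define $E$ using a sign with $\varepsilon\xi_k\le0$.

(1) If $k\in S$, then $S'=S$ and $Q'=E^TQ$.

(2) If $k\notin S$ and $\xi\neq0$, then $\xi'=E\xi$, $(S^+)'=S^+$ and $(w^*)'=E^Tw^*$.
\end{Lem}

\begin{proof}
Since $y_k'=y_k^{-1}$, we have $k\in S$ if and only if $k\in S'$.

(1) For $l\in S\setminus\{k\}$ we have $b_{kl}=b_{lk}=0$. So $y_l'=y_l$ and $E^Te_l=e_l$. Hence $S\subset S'$, and equality follows by symmetry. Moreover, $E^Te_k=-e_k$, and $w'=E^Tw+e_k$ by \eqref{eq:exchange}. This gives $Q'=E^TQ$.

(2) Here $w'=E^Tw$, so $\xi'=E\xi$ by \eqref{eq:Xi}. Let $l\in S^+$. Then $\varepsilon b_{kl}\le0$ and $\varepsilon b_{lk}\ge0$. Therefore
\[
b_l'=Eb_l,\qquad E^Te_l=e_l,\qquad y_l'=y_l(1+y_k^\varepsilon)^{-b_{kl}}.
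\]
If $b_{kl}\ne0$, then $\xi_k\ne0$ and $v(y_k^\varepsilon)=-\varepsilon\xi_k/d_k>0$. So $y_l'$ has residue $-1$ in all cases, and $l\in(S^+)'$. By symmetry $(S^+)'=S^+$. The formula for $(w^*)'$ follows.
\end{proof}

\subsection{Deep divisors}

Assume $\Iu\ne\emptyset$. We call a height one prime of $R$ \emph{deep} if it contains every unfrozen cluster variable of every seed. A deep prime is minimal over any such variable. So there are finitely many deep primes, and they are homogeneous. If one exists, then no column $b_k$ is zero, since $x_kx_k'=2$ would be a unit of $R$.

For a deep prime $\fp$, let $\sigma_\fp\subset K^*$ be the convex cone generated by the weights of the homogeneous elements of $R\setminus\fp$. It is rational polyhedral, because $R/\fp$ is a finitely generated graded domain.

\begin{Prop}\label{prop:avoid}
If $\fp$ is deep, then $\sigma_\fp\cap C_t=\emptyset$ for every seed $t$.
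\end{Prop}

\begin{proof}
(i) We first show that $0\in\Xi_t(Q)$ in every seed. By Lemma \ref{lem:line}, $\Xi_t(Q)$ is a segment containing $\xi$ and lying on a line through $0$. It misses $0$ exactly when
\begin{equation}\label{eq:miss}
\xi\ne0\quad\text{and}\quad\Xi_t(w^*)\in\R_{>0}\xi.
\end{equation}
In that case $w^*$ is the unique point of $Q$ whose image is nearest to $0$.

Suppose that \eqref{eq:miss} holds in $t$, and let $t'=\mu_kt$. By Lemma \ref{lem:change} and \eqref{eq:Xi}, it also holds in $t'$, and $(w^*)'=E^Tw^*$. For $k\in S$ this uses the description of $w^*$ just given. Moreover, $\varepsilon\,\Xi_t(w^*)_k\le0$ by \eqref{eq:miss}. So \eqref{eq:miss} holds in all seeds, and the vectors $w^*$ form a tropical family. They are nonnegative, because $w_k\ge1$ for all $k\in\Iu$. Lemma \ref{lem:trop} gives $w^*=0$, contradicting \eqref{eq:miss}.

(ii) Fix $t$. By (i), there are $\lambda_k\in[0,1]$ such that
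\[
\kappa=w-\sum_{k\in S}\lambda_ke_k\in K.
\]
We have $\kappa\ge0$. If $\kappa=0$, then $S=\Iu$, so the principal part of $\tB(t)$ vanishes. Then \eqref{eq:exchange} gives $w_k+w_k'=1$, which is impossible for a deep prime. So $\kappa\ne0$, and $\kappa$ is positive on $C_t$.

(iii) Let $f\in R$ be homogeneous. Write $f=\sum_{n\in\Z^S}f_nx^n$, where the $f_n$ are Laurent polynomials in the variables outside $S$. The exchange binomials at the vertices of $S$ involve no variable indexed by $S$. Given $n$, mutate at all $k\in S$ with $n_k<0$. Since $f$ is Laurent in the resulting seed, $f_n$ is divisible by $\prod_{k\in S}(1+y_k)^{[-n_k]_+}$.

Thus $f$ is a $\Q$-linear combination of elements $x^g\prod_{k\in S}(1+y_k)^{[-g_k]_+}$ with $\kappa\cdot g=\kappa(f)$. Such an element has valuation
\[
\kappa\cdot g+\sum_{k\in S}(\lambda_kg_k+[-g_k]_+)\ge\kappa(f).
\]
Hence $v(f)\ge\kappa(f)$. So $\kappa\le0$ on $\sigma_\fp$, and the claim follows from (ii).
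\end{proof}

\begin{Lem}\label{lem:full}
If $\fp$ is deep, then $\sigma_\fp$ spans $K^*$.
\end{Lem}

\begin{proof}
Let $V$ be the span of $\sigma_\fp$. A homogeneous unit of $R_\fp$ is a quotient of homogeneous elements of $R\setminus\fp$, so its weight lies in $V$. Choose a homogeneous uniformizer $s\in R$, and homogeneous elements $u_2,\dots,u_{|I|}\in R$ whose residues form a transcendence basis of the residue field. Then
\[
ds\wedge du_2\wedge\dots\wedge du_{|I|}=u\,\omega
\]
for a unit $u$ of $R_\fp$. The Jacobian $u$ is homogeneous of weight $\wt s+\sum\wt u_i$. So $\wt s\in V$. Each $x_k/s^{w_k}$ is a homogeneous unit, so $V$ contains every $\wt x_k$. These weights span $K^*$.
\end{proof}

\subsection{Facets and twins}

We say that a seed has the \emph{covering property} if every height one prime of its ring $R$ avoids $X_t$ for some $t\in\Delta^+$.

\begin{Prop}\label{prop:facet}
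Let $t_0$ have corank $r\ge2$. Assume that every seed of corank $1$ obtained from $t_0$ by adding frozen rows has the covering property. If $\fp$ is deep, then every facet of $\sigma_\fp$ lies in $\alpha^\perp$ for the root $\alpha$ of a pair of twins in some seed.
\end{Prop}

\begin{proof}
Choose a rational $\alpha\in K$ which is nonpositive on $\sigma_\fp$ and cuts out the given facet. We first deform the divisor of $\fp$ to a divisor for a seed of corank $1$.

(i) Extend $\alpha$ to a rational basis $\kappa_1,\dots,\kappa_r=\alpha$ of $K$. Append $r$ integer rows to $\tB(t_0)$, chosen so that $\widehat\Xi(\kappa_j)$ is a positive multiple of the exponent vector of $z_j$. This is a framing, and we may use it by Lemma \ref{lem:intrinsic}(1). Rescale the $\kappa_j$ so that the multiples are $1$.

Let $t_0^\sharp$ be the seed with only the first $r-1$ new rows. Its space of gradings is $\R\alpha$, and its ring is $R^\sharp=(\hU\otimes\Q)/(z_r-1)$. This ring is still graded by $K^*$, with $\wt z_j=0$, and
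\[
R=R^\sharp/(z_1-1,\dots,z_{r-1}-1).
\]
Let $\mathfrak P\subset R^\sharp$ be the preimage of $\fp$. Its height is at most $r$ by Krull's theorem. Let $\mathfrak a\subset R^\sharp$ be the ideal generated by the homogeneous $f$ with $\alpha(f)>0$. It is nonzero by \eqref{eq:shift}, and it lies in $\mathfrak P$. Choose a prime $\fq\subset\mathfrak P$ minimal over $\mathfrak a$.

(ii) We claim that $\fq$ has height one. By full rank and skew-symmetrizability, there is a rational skew-symmetric form $\lambda$ on $\Z^{I\sqcup J}$ with $\lambda(g,\widehat b_k)=g_k/d_k$. The Poisson bracket $\{x^g,x^h\}=\lambda(g,h)x^{g+h}$ is log-canonical in the adjacent seeds too \cite{GSV}, since $\{\widehat y_k,x_i\}=0$ for $i\neq k$. It thus preserves $\hU\otimes\Q$ by \eqref{eq:star}. For homogeneous $f$ we have
\[
\{f,z_j\}=\kappa_j(f)fz_j.
\]

Since $\alpha$ defines a facet, there are homogeneous $f_1,\dots,f_{r-1}\in R\setminus\fp$ whose weights form a basis of $\alpha^\perp$. Lift them to homogeneous elements of $\hU\otimes\Q$. The derivations $\{f_i,\cdot\}$ kill $z_r$, so they descend to $R^\sharp$. They preserve the $\alpha$-degree, and hence the ideal $\mathfrak a$. In a Noetherian $\Q$-algebra, a derivation preserving an ideal preserves its minimal primes \cite[Theorem 1]{Sei}. So they preserve $\fq$.

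The matrix $(\{f_i,z_j\})_{i,j<r}$ is invertible over $A=R^\sharp_{\mathfrak P}$. Taking $A$-linear combinations, we get derivations $\partial_1,\dots,\partial_{r-1}$ of $A$ which preserve $\fq_0=\fq A$ and satisfy $\partial_iz_j=\delta_{ij}$. For $1\le j<r$, choose a prime $\fq_j$ minimal over $\fq_{j-1}+(z_j-1)$. Inductively, $\fq_j$ is preserved by the $\partial_i$ with $i>j$. Also $z_j-1\notin\fq_{j-1}$, since $\partial_j(z_j-1)=1$. So the chain $\fq_0\subset\dots\subset\fq_{r-1}$ is strict. As $\dim A\le r$ and $\fq\ne0$, the claim follows.

(iii) Now let $w$ and $S$ refer to the prime $\fq$ of $R^\sharp$. By the covering property, $w=0$ in some seed $t$. Since $\mathfrak a\subset\fq$, all coordinates of $\alpha$ in $t$ are nonpositive.

Suppose that $|S|\le1$ in all seeds. We claim that every seed then satisfies one of the conditions
\[
w=0,\qquad\text{or}\qquad w=e_k\text{ and }S=\{k\}\text{ for some }k.
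\]
By \eqref{eq:exchange}, a mutation at a vertex of $S$ interchanges the two conditions, and a mutation outside $S$ leaves such a vector $w$ unchanged. In the second case $k\in S^+$, so a mutation outside $S$ keeps $k$ in $S$ by Lemma \ref{lem:change}(2). This proves the claim.

In $t[1]$, the coordinates of $\alpha$ are nonnegative and not all zero. A variable of positive $\alpha$-degree lies in $\fq$. So the second condition holds in $t[1]$, and $\alpha$ is a positive multiple of $e_k$ there. Since $\Xi^\sharp(\alpha)=0$, this forces $b_k^\sharp=0$, contrary to Lemma \ref{lem:line}.

(iv) Hence some seed has distinct $i,j\in S$. By Lemma \ref{lem:line}, $a\,b_j^\sharp=a'b_i^\sharp$ for coprime nonzero integers $a,a'$. Both $y_i^\sharp$ and $y_j^\sharp$ have residue $-1$. So $(-1)^a=(-1)^{a'}$, and both integers are odd. Deleting the new rows gives $a\,b_j=a'b_i$. These columns are nonzero because $\fp$ is deep. Thus $i,j$ are twins. Their root lies in $\ker\Xi^\sharp=\R\alpha$.
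\end{proof}

\begin{Lem}\label{lem:reflection}
Let $\alpha$ be the root of a pair of balanced twins. There is an automorphism of $R$ which permutes the clusters and acts on weights as a reflection with fixed hyperplane $\alpha^\perp$.
\end{Lem}

\begin{proof}
Let $i,j$ be the twins, in a seed $t$. We have $b_{ij}=b_{ji}=0$. Mutating at $j$ if necessary, we may assume that $b_i=b_j$. Then $\alpha$ is proportional to $e_i-e_j$. Since $d_i=d_j$, the rows $i$ and $j$ of $\tB(t)$ agree too. So the transposition of $i$ and $j$ preserves $\tB(t)$.

The field automorphism interchanging $x_i$ and $x_j$ therefore permutes the clusters. It carries the image of the framed algebra to the image for the framing with columns $i,j$ interchanged. So it preserves $R$ by Lemma \ref{lem:intrinsic}(1). Its action on weights is dual to the reflection $\kappa\mapsto\kappa-(\kappa_i-\kappa_j)(e_i-e_j)$ of $K$.
\end{proof}

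\section{Main results}\label{sec:main}

\subsection{Cluster tori in codimension one}

\begin{Thm}\label{thm:cover}
Every injective-reachable seed of defect at most $2$ has the covering property.
\end{Thm}

\begin{proof}
We use induction on $|\Iu|+r$, where $r$ is the corank. The case $\Iu=\emptyset$ is trivial. Let $\fp$ be a height one prime of $R$.

Suppose that $\fp$ avoids an unfrozen cluster variable $x$. Then it defines a height one prime of $R[x^{-1}]$. By Lemmas \ref{lem:freeze} and \ref{lem:intrinsic}(2), the induction hypothesis applies after freezing $x$. It gives a seed $t$ containing $x$ with $X_t\notin\fp$.

It remains to show that $\fp$ cannot be deep. Suppose that it is. By Lemma \ref{lem:full} and Proposition \ref{prop:avoid}, the cone $\sigma_\fp$ has nonempty interior and meets no $C_t$. For $r\le2$, this contradicts Lemma \ref{lem:plane} with $K_0=K$.

Let $r\ge3$. Seeds of corank $1$ have defect at most $1$, so Proposition \ref{prop:facet} applies by induction. Let $\cH$ be the finite set of hyperplanes spanned by the facets of the cones of all deep primes. Each of them is defined by the root of a pair of twins. Call a chamber of $\cH$ \emph{visited} if it meets some $C_t$. The cone $\sigma_\fp$ contains a chamber $\Gamma$, and $\Gamma$ is not visited.

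Let $K_0\subset K$ be spanned by the roots of the unbalanced twins, and let $\cH_0\subset\cH$ consist of the hyperplanes defined by elements of $K_0$. The chamber of $\cH_0$ containing $\Gamma$ is the preimage of a nonempty open subset of $K_0^*$. Since $\dim K_0\le2$, it meets some $C_t$ by Lemma \ref{lem:plane}. So it contains a visited chamber $\Gamma'$ of $\cH$. A generic segment from $\Gamma'$ to $\Gamma$ crosses hyperplanes one at a time, and it crosses none in $\cH_0$.

Each hyperplane $H$ that it crosses is therefore defined by the root of balanced twins. The automorphism of Lemma \ref{lem:reflection} permutes the clusters, and hence the deep primes. So the corresponding reflection preserves $\cH$ and the set of visited chambers. It fixes $H$ pointwise, so it interchanges any two chambers adjacent along $H$. Following the segment, we conclude that $\Gamma$ is visited. This is a contradiction.
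\end{proof}

\subsection{Bases parametrized by tropical points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in\cU$. For every height one prime $\fp$ of $R$, Theorem \ref{thm:cover} gives a seed $t$ with
\[
f\in\LP(t)\subset R[X_t^{-1}]\subset R_\fp.
\]
Since $R$ is Noetherian and normal, $f\in R$. Since $\cU/\cR$ is torsion-free, $f\in\cR$. This proves $\cR=\cU$.

(1) For each $g\in\cM$, choose a lift $\widehat g$ and a preimage $\widehat s_g$ of $s_g$ pointed at $\widehat g$. The elements $z^a\widehat s_g$, for $a\in\Z^J$ and $g\in\cM$, form a pointed family indexed by $\hM$. By Theorem \ref{thm:Qin}, they are a $\Z$-basis of $\hU$ containing the cluster monomials. So $(\widehat s_g)$ is a $\Lambda$-basis of $\hU$, and $(s_g)$ is a $\Z$-basis of $\cR=\cU$. Every cluster monomial of $\cU$ is the image of one of $\hU$, so it occurs among the $s_g$.

(2) Take $u_g=\pi(S_{\widehat g})$.

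(3) Lift $(u_g)$ as in (1) and apply Theorem \ref{thm:Qin}. It shows that $\cM_{\prec g}$ is finite and that the elements pointed at $g$ are exactly those of $u_g+\sum_{h\in\cM_{\prec g}}\Z u_h$. The coefficients are unique by (1). If $g$ belonged to $\cM_{\prec g}$, then $0$ would be pointed at $g$, contradicting (1).
\end{proof}

\subsection{Generic bases and theta bases}

\begin{proof}[Proof of Corollary \ref{cor:bases}]
Use principal coefficients as the framing. Its theta functions lie in $\hU$ and are pointed at the tropical points \cite{GHKK}; see also \cite[Appendix A.1]{Qin}. In the skew-symmetric case the same holds for the localized generic cluster characters \cite[Theorem 1.3]{Pla}; see also \cite[Section 5.2]{Qin}. The corresponding functions for $t_0$ are their images under $\pi$. So they are bases by Theorem \ref{thm:main}(1).

Only finitely many height one primes contain $X_{t_0}$. Hence $R$ is already the intersection of finitely many of the rings $\LP(t)\otimes\Q$. The basis statements therefore persist over any field of characteristic zero, which is the setting of \cite[Definition 0.6]{GHKK}. Finally, (3) follows from Lemma \ref{lem:fg}.
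\end{proof}

\section{Related topics and discussion}\label{sec:discussion}

\subsection{Seeds of larger defect}

Propositions \ref{prop:inj}, \ref{prop:normal} and \ref{prop:avoid} hold for every injective-reachable seed. The bound on the defect is used only to find a cone $C_t$ meeting $\sigma_\fp$. Unbalanced twins give no symmetry of the seed, and Lemma \ref{lem:plane} replaces the missing reflections only in dimension at most $2$. This leaves a combinatorial problem.

\begin{Quest}
Is $\bigcup_tC_t$ dense in $K^*$ for every injective-reachable seed?
\end{Quest}

By Proposition \ref{prop:avoid} and Lemma \ref{lem:full}, a positive answer would exclude deep primes altogether. The freezing argument in the proof of Theorem \ref{thm:cover} would then give Theorem \ref{thm:main} with no condition on the defect.

\end{document}
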